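\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem \ref{thm:main}}
\newtheorem*{theoB}{Theorems \ref{thm:cyclic} and \ref{thm:three}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr\,deg}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\CS}{\mathfrak{C}_S}

\begin{document}

\title[Essential dimension over a Dedekind scheme]{Essential dimension of group schemes\\ over a Dedekind scheme}
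\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the essential dimension of an affine flat group scheme of
finite type over a Dedekind ring of characteristic zero is either the
largest essential dimension of a fiber or one more. Both cases occur. No
tameness or smoothness is assumed. In positive characteristic the bound
holds with a correction for inseparability. We also show that Ledet's
conjecture is equivalent to the optimality of the
Kummer--Artin--Schreier--Witt theory, and that this theory is optimal for
$\ZZ/p^3\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

Essential dimension counts the parameters needed to describe the torsors
under a group. It goes back to Buhler and Reichstein \cite{BR}, and it
makes sense for any affine group scheme of finite type over a field
\cite{BF}. Tossici \cite{To} extended it to group schemes over an integral
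base $S$. There one asks for a single family of torsors which serves all
the fibers at once.

Let us recall his definition. Let $\CS$ be the category of faithfully flat
$S$-schemes, locally of finite presentation, whose fibers are
geometrically integral. For $T$ in $\CS$ we write $\dim_S T$ for the
dimension of the generic fiber. An open subscheme of $T$ is
\textit{$S$-dense} if it meets every fiber.

\begin{defi}[{\cite[\S 3]{To}}]
Let $G$ be an affine flat $S$-group scheme of finite presentation and let
$P\to T$ be a $G$-torsor, with $T$ in $\CS$. A \textit{weak compression}
of $P$ is a $G$-torsor $Y\to X$, with $X$ in $\CS$, such that the
restriction of $P$ to some $S$-dense open subscheme of $T$ is a pull-back
of $Y$. The \textit{essential dimension} $\ed_S G$ is the least $m$ such
that every such $P$ has a weak compression with $\dim_S X\le m$. If
$S=\Spec R$ we also write $\ed_R G$.
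\end{defi}

The basic problem is to compare $\ed_S G$ with the essential dimensions of
the fibers. Over a discrete valuation ring the fibers give a lower bound
\cite[Corollary~3.15]{To}. Over the local rings of some non-empty open
subset of $S$, the essential dimension is that of the generic fiber
\cite[Theorem~4.1]{To}. At the remaining points the upper bounds of
\cite{To} come from an embedding in $\GL_N$, or from d\'evissage for
particular groups. As far as we know, no upper bound in terms of the
fibers was available. Our main result is that, over a Dedekind base, the
fibers determine $\ed_S G$ up to one.

\begin{theoA}
Let $R$ be a Dedekind ring whose fraction field $K$ has characteristic
zero, and let $G$ be an affine flat group scheme of finite type over $R$.
Let $d$ be the maximum of $\ed_{k(s)}G_s$ over the closed points $s$ of
$\Spec R$. Then
\[
\max\{\ed_K G_K,\ d\}\ \le\ \ed_R G\ \le\ \max\{\ed_K G_K,\ d+1\}.
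\]
\end{theoA}

This covers $R=\ZZ$ and all discrete valuation rings of mixed
characteristic. It gives the exact value $\ed_R G=\ed_K G_K$ as soon as
$d<\ed_K G_K$; for instance $\ed_{\ZZ}(\ZZ/2^n\ZZ)=2^{n-1}$ for $n\ge 3$.
The term $d+1$ cannot be replaced by $d$: there is a finite flat model of
$\mu_{p^2}$ of essential dimension $2$ whose two fibers have essential
dimension $1$ (Proposition~\ref{prop:sharp}). In positive characteristic
the same inequalities hold if $\ed_K G_K$ is attained by a separable
compression, and in all cases $\ed_R G\le \ed_K G_K+d+1$
(Corollary~\ref{cor:charp}).

The closest earlier results are due to Brosnan, Reichstein and Vistoli
\cite{BRV} and to Reichstein and Scavia \cite{RS}. Under tameness
hypotheses they specialize a compression of the generic fiber, and so
bound the special fiber by the generic one. This fails already for
$\ZZ/p^2\ZZ$ \cite[Example~3.1]{BRV}. Versality for torsors over rings
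is studied, from a different point of view, in \cite{RT} and \cite{Fi}.

We start instead from unrelated compressions of the fibers, and we glue
them. A compression of a closed fiber lifts after completion. The lift
embeds birationally in the compression of the generic fiber, provided that
the latter has larger dimension, and this is the origin of the term $d+1$.
The embedding yields an open condition, which can be met at all the bad
primes by approximation. This last step is in the spirit of Krasner's
lemma and of Saltman's use of generic extensions in approximation problems
\cite{Sa}.

The same method applies to a well-known problem over a field. Ledet
\cite{Le} proved that $\ed_k(\ZZ/p^n\ZZ)\le n$ if $k$ has characteristic
$p$, and conjectured equality; see \cite[\S 4]{BRV} and \cite{Sh}. In
mixed characteristic, the Kummer--Artin--Schreier--Witt theory of
Sekiguchi and Suwa (see \cite{MRT}) describes $\ZZ/p^n\ZZ$-torsors with
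$n$ parameters, and one may ask whether fewer would do.

\begin{theoB}
Let $n\ge 2$ and let $R$ be a discrete valuation ring of characteristic
zero, with residue field $k$ of characteristic $p$, which contains a
primitive $p^n$-th root of unity. Then
\[
\ed_k(\ZZ/p^n\ZZ)\ \le\ \ed_R(\ZZ/p^n\ZZ)\ \le\ \ed_k(\ZZ/p^{n-1}\ZZ)+1.
\]
If $n=3$ then $\ed_R(\ZZ/p^3\ZZ)=3$.
\end{theoB}

So the theory of Sekiguchi and Suwa is optimal for all $n$ if and only if
Ledet's conjecture holds for all $n$. We do not decide Ledet's conjecture
itself, even for $n=3$. Our proofs also use that the base has dimension
one, and we leave the following question open.

\smallskip
\textit{(Q) If $S$ is a regular local scheme, is
$\ed_S G\le \dim S+\max_{s\in S}\ed_{k(s)}G_s$?}

\section{Standard torsors over a Dedekind scheme}\label{sec:standard}

Throughout the paper $R$ is a Dedekind ring which is not a field, $K$ is
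its fraction field, $S=\Spec R$, and $G$ is an affine flat group scheme of
finite type over $R$. The letter $s$ denotes a closed point of $S$, with
local ring $R_s$ and residue field $k(s)$. Groups act on $G$-torsors from
the left.

An object $T$ of $\CS$ is integral \cite[Lemma~3.1]{To}. Let $F$ be its
function field. The local ring $\cO_s$ of $T$ at the generic point of
$T_s$ is a discrete valuation ring of $F$. It has the same uniformizer as
$R_s$, and its residue field is $k(s)(T_s)$. We write $\hO_s$ and $\hF_s$
for the completions. If $W$ is a separated $T$-scheme of finite type, then
a point of $W(F)$ which lies in $W(\cO_s)$ for all $s$ is a section of $W$
over an $S$-dense open subscheme of $T$.

We need the following form of strong approximation.

\begin{lemm}\label{lem:approx}
Let $T$ be in $\CS$ with $\dim_S T>0$. Let $E\to T$ be a $\GL_N$-torsor
and let $W\subseteq E$ be a non-empty open subscheme. Let $\Sigma$ be a
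finite set of closed points of $S$ such that $W_s\neq\emptyset$ for
$s\notin\Sigma$, and for $s\in\Sigma$ let $\Omega_s$ be a non-empty open
subset of $E(\hF_s)$. Then there is $v\in W(F)$ such that $v\in\Omega_s$
for $s\in\Sigma$ and $v\in W(\cO_s)$ for $s\notin\Sigma$.
\end{lemm}

\begin{proof}
After shrinking $\Omega_s$ we may assume that
$\Omega_s\subseteq W(\hF_s)$. For $s\notin\Sigma$ the torsor $E$ is
trivial over $\cO_s$, whose residue field is infinite. So $W(\hO_s)$ is a
non-empty open subset of $E(\hF_s)$. Using it as $\Omega_s$, we are free
to enlarge $\Sigma$.

Choose a non-empty affine open subscheme $\Spec A$ of $T$ over which $E$
is trivial, and such that $A$ is finite and free over
$R[t_1,\dots,t_n,1/h]$. Here $t=(t_1,\dots,t_n)$ is a transcendence basis
of $F/K$, with $n\ge 1$, and $0\ne h\in R[t]$. Let $X=(X_{ij})$ be the
generic matrix and choose a non-zero $f\in A[X]$, divisible by $\det X$,
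whose non-vanishing locus is contained in $W$. Enlarge $\Sigma$ so that
$f$ and $h$ have non-zero reduction at every $s\notin\Sigma$, and so that
$\Sigma$ is the zero set of an element $a\in R$. For $s\notin\Sigma$ let
$R_s(t)$ be the Gauss valuation ring of $K(t)$. The reduction of
$A\otimes_{R[t,1/h]}R_s(t)$ is a field, because $T_s$ is integral. Hence
this ring is $\cO_s$, and $\cO_s$ is finite and free over $R_s(t)$.
Multiplying $t_1$ by a power of $a$ does not change these Gauss rings, so
we may also assume that $t_1\in\cO_s$ for $s\in\Sigma$.

Let $\Lambda\subseteq F$ be the intersection of the $\cO_s$ with
$s\notin\Sigma$. It is dense in $\prod_{s\in\Sigma}\hF_s$. Indeed $F$ is
dense, and the finitely many poles of an element of $F$ outside $\Sigma$
are removed by multiplying it by a suitable element of $R$ close to $1$ at
$\Sigma$. So there are $v_0\in\Mat_N(\Lambda)$ and $M\ge 0$ such that
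\[
v_0+a^M\Mat_N(\hO_s)\subseteq\Omega_s\qquad\text{for all } s\in\Sigma.
\]
The polynomial $f(v_0+a^MX)\in\Lambda[X]$ has non-zero reduction at every
$s\notin\Sigma$. Substitute $X_{ij}=Z^{n_{ij}}$, with exponents chosen so
that distinct monomials remain distinct. We get $\varphi\in\Lambda[Z]$
with the same property.

Write the norm of $\varphi$ from $F[Z]$ to $K(t)[Z]$ as
$\varphi_1(t,Z)/\varphi_2(t)$, where $\varphi_1$ and $\varphi_2$ are
polynomials over $K$. This norm has non-zero reduction at each
$s\notin\Sigma$, so $\varphi_1$ and $\varphi_2$ have the same Gauss
valuation there. Take $m>\deg_{t_1}\varphi_1$. Then $\varphi_1(t,t_1^m)$
has the same coefficients as $\varphi_1(t,Z)$. Hence the norm of
$\varphi(t_1^m)$ is a unit of $R_s(t)$, and $\varphi(t_1^m)$ is a unit of
$\cO_s$, for all $s\notin\Sigma$. The matrix
$v=v_0+a^M(t_1^{mn_{ij}})_{i,j}$ has the required properties.
\end{proof}

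We now fix a closed immersion of group schemes $G\subseteq\GL_{N,R}$. It
exists, and the quotient $B=G\backslash\GL_{N,R}$ is a scheme; see
\cite[Remark~3.13]{To} and \cite[Th\'eor\`eme~4.C]{An}. The scheme $B$ is
smooth, separated and of finite type, and it belongs to $\CS$. As in
\cite{To}, we call $\GL_N\to B$ the \textit{standard torsor}. The group
$\GL_N$ acts on $B$ from the right. For a point $x$ of $B$ with values in
a ring, let $P_x$ be the pull-back of the standard torsor. Right
multiplication by $g$ is an isomorphism $P_x\to P_{xg}$. For any local
$R$-algebra $A$, Hilbert's Theorem~90 shows that $x\mapsto P_x$ gives a
bijection
\begin{equation}\label{eq:orbits}
B(A)/\GL_N(A)\ \simeq\ H^1(A,G).
\end{equation}

Over a local base the next statement is contained in
\cite[\S 3]{To}.

\begin{prop}\label{prop:classifying}
Let $P\to T$ be a $G$-torsor, with $T$ in $\CS$ and $\dim_S T>0$, and let
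$B'\subseteq B$ be an $S$-dense open subscheme. Then over an $S$-dense
open subscheme $T'$ of $T$ we have $P\simeq P_x$ for some $x\colon T'\to
B'$. Consequently $\ed_R G$ is the least value of $\dim_S X$ over the weak
compressions $Y\to X$ of the standard torsor. It is at least the essential
dimension of any fiber of $G$.
\end{prop}

\begin{proof}
The $G$-equivariant maps from $P$ to $\GL_N$ form a $\GL_N$-torsor $E\to
T$. It comes with a $\GL_N$-equivariant morphism $E\to B$, which is
therefore surjective. Apply Lemma~\ref{lem:approx} to the inverse image
$W$ of $B'$, with $\Sigma=\emptyset$. This gives $T'$ and $x$. Hence every
weak compression of the standard torsor is a weak compression of $P$.
Torsors with $\dim_S T=0$ need no compression, so the second assertion
follows. For the last one, restrict a weak compression of the standard
torsor to a fiber \cite[Lemma~3.6]{To}, and use that over a field the
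standard torsor computes the essential dimension
\cite[Proposition~3.9 and Corollary~3.12]{To}.
\end{proof}

From now on $F$ and $\cO_s$ refer to $T=B$, and $b\in B(F)$ is the generic
point. Thus $b\in B(\cO_s)$ for all $s$. Subfields of $F$ are assumed to
contain $K$. The following lemma reduces the construction of a weak
compression to a problem about subfields.

\begin{lemm}\label{lem:model}
Let $F_0$ be a subfield of $F$. Suppose that there is $g\in\GL_N(F)$ such
that $bg\in B(F_0)$ and
\[
g\in\GL_N(\cO_s)\cdot\GL_N(F_0)\qquad\text{for all } s.
\]
Then $\ed_R G\le\trdeg_K F_0$.
\end{lemm}

\begin{proof}
Put $x=bg$. We have a torsor $P_x$ over $F_0$, and $g$ identifies $P_b$
with $P_x$ over $F$. The extension $F_0/K$ is finitely generated and
regular. By spreading out \cite[\S\S 8--9]{EGA}, these data give a weak
compression $Y^\circ\to X^\circ$ of the standard torsor over the
complement of a finite set $\Sigma$ of closed points of $S$. Here
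$X^\circ$ is smooth and separated, with function field $F_0$.

Let $s\in\Sigma$ and write $g=g_1g_2$ with $g_1\in\GL_N(\cO_s)$ and
$g_2\in\GL_N(F_0)$. Then $x_s=bg_1=xg_2^{-1}$ is a point of $B$ with
values in the discrete valuation ring $\cO^0_s=\cO_s\cap F_0$. The torsor
$P_{x_s}$ extends $P_x$, by means of $g_2$. The identification with $P_b$
extends over $\cO_s$, by means of $g_1$. Choose a finitely generated
$R_s$-subalgebra $A\subseteq\cO_s^0$, with fraction field $F_0$, such that
$x_s\in B(A)$.

The extension $R_s\subseteq\cO^0_s$ has ramification index one. The
extensions of fraction fields and of residue fields are regular, being
contained in $F/K$ and in $k(s)(B_s)/k(s)$. We apply N\'eron's
desingularization (\cite[\S 4]{Ar}, \cite[Tag~0BJ1]{Stacks}). It says that
after finitely many dilatations, which enlarge $A$ inside $\cO_s^0$
without changing $A\otimes K$, the algebra $A$ is smooth over $R_s$ at the
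center of $\cO_s^0$. After localizing we may assume that $X^s=\Spec A$ is
smooth with connected special fiber. Both fibers of $X^s$ have a point
over a regular extension, so both are geometrically integral. Thus
$P_{x_s}\to X^s$ is a weak compression of the standard torsor over $R_s$.

The generic fibers of $X^\circ$ and of the $X^s$ have a common non-empty
open subscheme over which the torsors agree. Remove from each of these
schemes the closure of the rest of its generic fiber. This closure
contains no generic point of a closed fiber, since such a point has
codimension one. Now $X^s$ and its torsor extend to a neighborhood $S_s$
of $s$ which contains no other point of $\Sigma$. If $S_s$ is small
enough, they agree with $Y^\circ\to X^\circ$ over $S_s\setminus\{s\}$.
Gluing, we obtain a weak compression over $S$ of relative dimension
$\trdeg_K F_0$. We conclude by Proposition~\ref{prop:classifying}.
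\end{proof}

\section{Compressions of the fibers}\label{sec:fibers}

It is convenient to regard a compression over a field as a self-map of $B$
which preserves the orbits of $\GL_N$.

\begin{defi}
Let $k$ be either $K$ or a residue field of $R$. A \textit{compression
map} over $k$ is a rational map $\gamma\colon B_k\dashrightarrow\GL_{N,k}$
together with the rational map
\[
c\colon B_k\dashrightarrow B_k,\qquad c(x)=x\gamma(x).
\]
Its \textit{dimension} is the dimension of the closure of the image of
$c$, and its \textit{rank} is the generic rank of the differential of $c$.
It is \textit{separable} if these two numbers are equal.
\end{defi}

There is a compression map of dimension $\ed_k G_k$. Indeed the generic
fiber of the standard torsor descends to a subfield of $k(B_k)$ of this
transcendence degree, and we apply \eqref{eq:orbits} to both fields. In
characteristic zero every compression map is separable.

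In the rest of this section we fix a closed point $s$. We put $k=k(s)$ and
we drop the index $s$ from $\cO_s$, $\hO_s$ and $\hF_s$. We first lift a
compression of the closed fiber. Since $G$ need not be smooth, its torsors
have non-trivial deformations. The lifting is possible because the total
space of a compression is generically smooth.

\begin{lemm}\label{lem:lift}
There are a smooth, integral, affine, locally closed subscheme $T$ of
$B_K$ and an element $h\in\GL_N(\hO)$ such that
\begin{itemize}
\item[(i)] $\dim T=\ed_k G_k$;
\item[(ii)] the action map $T\times\GL_N\to B_K$ is generically smooth;
\item[(iii)] the point $bh\in B(\hF)$ lies over the generic point of $T$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $(\gamma_0,c_0)$ be a compression map over $k$ of dimension $\ed_k
G_k$. Let $T_0\subseteq B_k$ be the closure of the image of $c_0$, with
its reduced structure, and let $\eta$ be its generic point. Let $\bar b$
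be the reduction of $b$, that is, the generic point of $B_k$.

Let $P\to T_0$ be the restriction of the standard torsor. After the
extension $k(T_0)\subseteq k(B_k)$ given by $c_0$, the fiber $P_\eta$
becomes $P_{c_0(\bar b)}\simeq P_{\bar b}$. So the coordinate ring of
$P_\eta$ embeds in $k(\GL_N)$. Hence $P$ is smooth over $k$ at the generic
point of $P_\eta$. Now consider the action map $\mu_0\colon
T_0\times\GL_N\to B_k$. Its base change by the faithfully flat morphism
$\GL_{N,k}\to B_k$ is the projection $P\times\GL_N\to\GL_N$, the map to
$T_0\times\GL_N$ being $(y,u)\mapsto(Gy,y^{-1}u)$. So $\mu_0$ is smooth at
some point over $\eta$. Since it is $\GL_N$-equivariant, it is smooth at
all points over $\eta$.

The field $k(T_0)\subseteq k(B_k)$ is separable over $k$, so $T_0$ is
smooth at $\eta$. Lift a regular system of parameters of $\cO_{B_k,\eta}$
to $\cO_{B,\eta}$. Near $\eta$ the lifts define a smooth, integral, affine
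$R_s$-scheme $\mathcal{T}\subseteq B_{R_s}$ whose special fiber is open in
$T_0$. By the fiberwise criterion, the action map
$\mu\colon\mathcal{T}\times\GL_N\to B_{R_s}$ is smooth at all points over
$\eta$. Therefore $T=\mathcal{T}_K$ satisfies (i) and (ii).

The point $(c_0(\bar b),\gamma_0(\bar b)^{-1})$ lies over $\eta$, and
$\mu$ maps it to $\bar b$. By Hensel's lemma it lifts to a point
$(t,h^{-1})$ of $\mathcal{T}\times\GL_N$, with values in $\hO$, such that
$th^{-1}=b$. The point $t$ corresponds to a local homomorphism
$\cO_{\mathcal{T},\eta}\to\hO$. The source is a discrete valuation ring
whose uniformizer has non-zero image. So this homomorphism is injective,
which proves (iii).
\end{proof}

The next lemma is a general position statement of Bertini type.

\begin{lemm}\label{lem:section}
Let $T$ be a smooth, integral, affine $K$-scheme of dimension $d$, and let
$Z\subseteq T\times\Af^n$ be a non-empty open subscheme. Let $\psi\colon
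Z\to X$ be a dominant morphism to an integral $K$-variety of dimension
$m>d$. Suppose that the differential of $\psi$ has generic rank at least
$d$. Then there is a morphism $a\colon T\to\Af^n$, whose graph meets $Z$,
such that the rational map $\psi_a\colon t\mapsto\psi(t,a(t))$ is
birational from $T$ onto its image.
\end{lemm}

\begin{proof}
Shrink $Z$ so that the fibers of $\psi$ have dimension at most $d+n-m$.
Embed $T$ as a closed subscheme of $\Af^M$, and let $A$ be the affine
space of affine-linear maps $\Af^M\to\Af^n$. The field $K$ is infinite,
since it has a non-trivial valuation. So it is enough to show that all
$a\in A(K)$ in some non-empty open subset of $A$ work.

Let $z=(t,y)$ be a geometric point of $Z$ at which $d\psi$ has rank at
least $d$. The kernel of $d\psi$ and the tangent space of
$\{t\}\times\Af^n$ both have codimension at least $d$ in the tangent space
of $Z$ at $z$. A general $d$-dimensional subspace meets both trivially.
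Such a subspace is the tangent space of the graph of some element of
$A(\overline K)$ passing through $z$. Hence the open subset of $A\times T$
where $\psi_a$ is defined and has injective differential is non-empty. So
$\psi_a$ is generically unramified for general $a$.

Let $I$ be the scheme of triples $(a,t,t')$ such that $t\ne t'$, the map
$\psi_a$ is defined at $t$ and $t'$, and $\psi_a(t)=\psi_a(t')$. It maps
to $Z\times_X Z$, which has dimension at most $2(d+n)-m$. The fibers of
this map have dimension at most $\dim A-2n$, because the values of $a$ at
two distinct points can be prescribed independently. Therefore
\[
\dim I\le\dim A+2d-m<\dim A+d.
\]
For general $a$ the fiber $I_a$ is empty or has dimension less than $d$.
Then $\psi_a$ is injective on the geometric points of a non-empty open
subset of $T$. The extension of residue fields at the generic point of $T$
is thus both separable and purely inseparable, so it is trivial.
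\end{proof}

We can now glue the two fibers.

\begin{prop}\label{prop:local}
Let $(\gamma,c)$ be a compression map over $K$ of dimension $e$ and rank
$\rho$. Let $r\ge0$ be an integer such that
\[
e+r>\ed_k G_k\qquad\text{and}\qquad \rho+r\ge\ed_k G_k.
\]
Then there is a non-empty open subset $\Omega$ of $\GL_N(\hF)\times\hF^r$
with the following property. If $(v,w)\in\Omega$ has coordinates in $F$,
then $\gamma$ is defined at $bv$ and
\[
v\gamma(bv)\in\GL_N(\cO)\cdot\GL_N(F_0),
\]
where $F_0$ is the subfield of $F$ generated by the coordinates of $c(bv)$
and of $w$.
\end{prop}

\begin{proof}
Take $T$ and $h$ as in Lemma~\ref{lem:lift} and put $t=bh$. By means of
$t$ we regard $K(T)$ as a subfield of $\hF$. Let $X\subseteq B_K$ be the
closure of the image of $c$, and consider the rational map
\[
\psi\colon T\times\GL_N\times\Af^r\dashrightarrow X\times\Af^r,\qquad
(x,v,w)\mapsto(c(xv),w).
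\]
By Lemma~\ref{lem:lift}(ii) it is dominant and has generic rank $\rho+r$.
Its target has dimension $e+r>\dim T$. So Lemma~\ref{lem:section} applies.
It gives $v_0\in\GL_N(K(T))$ and $w_0\in K(T)^r$ such that $\gamma$ is
defined at $tv_0$, and such that the coordinates of the point
$y_0=(c(tv_0),w_0)$ generate $K(T)$.

The matrix $g_0=v_0\gamma(tv_0)$ has entries in $K(T)$, so it is a
rational function of $y_0$. In other words there are an open subscheme $D$
of $B_K\times\Af^r$ containing $y_0$, and a $K$-morphism $\Gamma\colon
D\to\GL_N$, such that $\Gamma(y_0)=g_0$.

Let $\Omega$ be the set of $(v,w)\in\GL_N(\hF)\times\hF^r$ such that
$\gamma$ is defined at $bv$, the point $(c(bv),w)$ lies in $D$, and
\begin{equation}\label{eq:open}
v\gamma(bv)\cdot\Gamma(c(bv),w)^{-1}\in\GL_N(\hO).
\end{equation}
These conditions are open. The pair $(hv_0,w_0)$ satisfies them, because
$bhv_0=tv_0$ and the left side of \eqref{eq:open} is then
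$hg_0g_0^{-1}=h$. Finally, suppose that $(v,w)\in\Omega$ has coordinates
in $F$. Then $\Gamma(c(bv),w)\in\GL_N(F_0)$, and the left side of
\eqref{eq:open} lies in $\GL_N(\hO)\cap\GL_N(F)=\GL_N(\cO)$.
\end{proof}

\section{Comparison with the essential dimension of the fibers}

Let $(\gamma,c)$ be a compression map over $K$. We may view $\gamma$ as a
rational map from $B$ to $\GL_{N,R}$. We call a closed point $s$
\textit{bad} if the domain of this map does not meet $B_s$. There are
finitely many bad points. The following result holds in any
characteristic.

\begin{theo}\label{thm:general}
Let $(\gamma,c)$ be a compression map over $K$ of dimension $e$ and rank
$\rho$. Let $d\ge 0$ be an integer such that $\ed_{k(s)}G_s\le d$ for
every bad point $s$. Then
\[
\ed_R G\le\max\{e,\ d+1,\ d+e-\rho\}.
\]
\end{theo}

\begin{proof}
Let $m$ be the right side and put $r=m-e$. Then $r\ge0$, $e+r>d$ and
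$\rho+r\ge d$. Let $\Sigma$ be the set of bad points. For $s\in\Sigma$
choose non-empty open subsets $\Omega_s\subseteq\GL_N(\hF_s)$ and
$\Omega'_s\subseteq\hF_s^r$ whose product is contained in the open set of
Proposition~\ref{prop:local}.

By weak approximation there is $w\in F^r$ which lies in $\Omega'_s$ for
all $s\in\Sigma$. Let $B'\subseteq B$ be the domain of $\gamma$, and let
$W\subseteq B\times\GL_N$ be the inverse image of $B'$ under the action
map. Lemma~\ref{lem:approx}, applied to the trivial $\GL_N$-torsor over
$B$, gives $v\in W(F)$ such that $v\in\Omega_s$ for $s\in\Sigma$ and $v\in
W(\cO_s)$ for $s\notin\Sigma$. (We may assume $\dim_S B>0$, as otherwise
$\ed_R G=0$.)

Put $g=v\gamma(bv)$, and let $F_0$ be the subfield generated by the
coordinates of $bg=c(bv)$ and of $w$. Then $\trdeg_K F_0\le e+r=m$. For
$s\in\Sigma$ we have $g\in\GL_N(\cO_s)\cdot\GL_N(F_0)$ by
Proposition~\ref{prop:local}. For $s\notin\Sigma$ we have
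$v\in\GL_N(\cO_s)$ and $bv\in B'(\cO_s)$, hence $g\in\GL_N(\cO_s)$. So
Lemma~\ref{lem:model} gives $\ed_R G\le m$.
\end{proof}

In the next two statements $d$ is the maximum of $\ed_{k(s)}G_s$ over all
closed points. It exists because these numbers are at most $\dim_S B$.

\begin{theo}\label{thm:main}
If $K$ has characteristic zero, then
\[
\max\{\ed_K G_K,\ d\}\ \le\ \ed_R G\ \le\ \max\{\ed_K G_K,\ d+1\}.
\]
\end{theo}

\begin{proof}
The first inequality is in Proposition~\ref{prop:classifying}. For the
second one, apply Theorem~\ref{thm:general} to a compression map with
$e=\rho=\ed_K G_K$.
\end{proof}

\begin{coro}\label{cor:charp}
In any characteristic, $\ed_R G\le\ed_K G_K+d+1$. The inequalities of
Theorem~\ref{thm:main} hold whenever there is a compression map over $K$
of dimension $e=\ed_K G_K$ and rank at least $e-1$, and in particular
whenever there is a separable one of this dimension.
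\end{coro}

\begin{proof}
In Theorem~\ref{thm:general} use $\rho\ge 0$, respectively $e-\rho\le 1$.
\end{proof}

Since only the bad points enter Theorem~\ref{thm:general}, it often gives
exact values over rings of integers.

\begin{coro}\label{cor:pgroups}
Let $R$ be the ring of integers of a number field $K$ which contains a
primitive $p$-th root of unity. Let $G$ be a constant group of order
$p^n$, and let $e$ be the least dimension of a faithful representation of
$G$ over $K$. If $e>n$ then $\ed_R G=e$.
\end{coro}

\begin{proof}
By the theorem of Karpenko and Merkurjev \cite[Theorem~4.1]{KM} we have
$\ed_K G=e$, which gives the lower bound.

Let $V$ be a $G$-stable lattice in a faithful representation of dimension
$e$, regarded as a vector bundle over $S$. We embed $G$ in $\GL_N$ by
means of a $G$-lattice, free over $R$, which has $V$ and the regular
representation as direct summands. Taking the first column of a matrix and
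projecting to $V$ gives an equivariant morphism $\GL_N\to V$, dominant on
each fiber. Over $R[1/p]$ the group $G$ acts faithfully on every fiber of
$V$, because the kernel of reduction at a prime of residue characteristic
$\ell$ is an $\ell$-group. Apply Proposition~\ref{prop:classifying}, over
$R[1/p]$, to the free locus of $V$. We obtain an equivariant rational map
$V\dashrightarrow\GL_N$ which is defined at the generic point of each
fiber over $R[1/p]$.

The composite $\GL_N\dashrightarrow\GL_N$ is equivariant, so it has the
form $u\mapsto u\gamma(Gu)$. This defines a compression map of dimension
at most $e$ whose bad points lie over $p$. At such points $\ed_{k(s)}G\le
n$, by \cite{Le} (see also \cite[Theorem~1.4]{TV}). Hence
Theorem~\ref{thm:general} gives $\ed_R G\le\max\{e,n+1\}=e$.
\end{proof}

\begin{exam}
We have $\ed_{\ZZ}(\ZZ/2^n\ZZ)=2^{n-1}$ for $n\ge3$. For $p\ge5$, the
Heisenberg group of order $p^3$ has essential dimension $p$ over
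$\ZZ[\zeta_p]$.
\end{exam}

\section{Cyclic groups over a discrete valuation ring}

In this section $R$ is a discrete valuation ring of characteristic zero,
with uniformizer $\pi$ and residue field $k$ of characteristic $p>0$. We
write $\cO$ and $\hF$ as in Section~\ref{sec:fibers}. Let $L=K(\GL_N)$,
with the valuation defined by the special fiber of $\GL_N$. Both $L/K$ and
the residue extension $k(\GL_N)/k$ are purely transcendental. For a
subfield $L_0$ of $L$ we write $\cO_{L_0}$ for its valuation ring.

Our lower bounds rest on the following observation.

\begin{lemm}\label{lem:faithful}
Suppose that $G$ is finite and $\ed_R G\le m$. Then there is a
$G(R)$-stable field $K\subseteq L_0\subseteq L$, of transcendence degree
at most $m$, with the following property. If $\sigma\in G(R)$ acts
trivially on $\cO_{L_0}/\pi^j$ for some $j\ge 1$, then $\sigma$ is trivial
in $G(R/\pi^j)$.
\end{lemm}

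\begin{proof}
A weak compression $Y\to X$ of the standard torsor, with $\dim_S X\le m$,
gives an equivariant morphism $\Spec\cO_L\to Y$. Let $L_0\subseteq L$ be
the residue field of $Y$ at the image of the generic point. It is
$G(R)$-stable, and $\trdeg_K L_0\le\dim Y_K\le m$. The morphism factors
equivariantly through $\Spec\cO_{L_0}$. If $\sigma$ acts trivially on
$\cO_{L_0}/\pi^j$, it fixes a point of $Y$ with values in this ring. The
action on $Y$ is free, so $\sigma$ is trivial in $G(\cO_{L_0}/\pi^j)$.
Finally $R/\pi^j$ injects into $\cO_{L_0}/\pi^j$.
\end{proof}

We first show that Theorem~\ref{thm:main} cannot be improved.

\begin{prop}\label{prop:sharp}
Let $p$ be odd, let $\zeta$ be a primitive $p^2$-th root of unity and let
$R=\ZZ_{(p)}[\zeta]$. There is a finite flat model $G$ of $\mu_{p^2,K}$
such that
\[
\ed_K G_K=\ed_k G_k=1\qquad\text{and}\qquad\ed_R G=2.
\]
\end{prop}

\begin{proof}
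Take $\pi=\zeta-1$. Then $\zeta^p-1$ has valuation $p$, and $p$ has
valuation $p(p-1)$. Put $\lambda=\pi^{p-1}$ and let
\[
H=\Spec R[x]\big/\big(\lambda^{-p}((1+\lambda x)^p-1)\big),
\]
with group law $x+x'+\lambda xx'$. This is the model $G_{\lambda,1}$ of
$\mu_p$ in \cite[\S5]{To}, and its special fiber is $\alpha_p$. The
section $\epsilon=(\zeta^p-1)/\lambda$ of $H$ has order $p$. It is trivial
modulo $\pi$ but not modulo $\pi^2$. Let $G$ be the quotient of
$H\times\ZZ/p^2\ZZ$ by the constant subgroup of order $p$ generated by
$(\epsilon^{-1},p)$. Then $H$ is a closed subgroup scheme of $G$. The
image $\sigma\in G(R)$ of the generator $1$ of $\ZZ/p^2\ZZ$ satisfies
$\sigma^p=\epsilon$. We have
\[
G_K\simeq\ZZ/p^2\ZZ\simeq\mu_{p^2,K},\qquad
G_k\simeq\alpha_p\times\ZZ/p\ZZ\subseteq\mathbb{G}_{a,k}.
\]
So both fibers have essential dimension $1$, and $\ed_R G\le2$ by
Theorem~\ref{thm:main}.

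Suppose that $\ed_R G\le1$, and take $L_0$ as in
Lemma~\ref{lem:faithful}. Then $\sigma$ acts non-trivially on the residue
field $\ell$ of $L_0$, and $\sigma^p$ acts non-trivially on
$\cO_{L_0}/\pi^2$. In particular $\ell\ne k$ and $L_0\neq K$. By
L\"uroth's theorem $L_0=K(y)$, and $\sigma$ acts as an element of order
$p^2$ of $\mathrm{PGL}_2(K)$. Its two fixed points have distinct
multipliers, which lie in $K$, so they are rational. We may therefore
assume that $\sigma y=\zeta'y$, where $\zeta'$ is a primitive $p^2$-th
root of unity.

The valuation of $y-\beta$ is bounded as $\beta$ ranges over $K$, since
otherwise $K$ would be dense in $L_0$ and $\ell=k$. Choose $\beta$ for
which it is maximal, and let $z$ be a $K$-multiple of $y-\beta$ which is a
unit. The residue of $z$ is not in $k$, so it is transcendental over $k$.
Hence $\cO_{L_0}=R[z]_{(\pi)}$. We have $\sigma z=\zeta'z+\delta$ with
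$\delta\in K\cap\cO_{L_0}=R$, and so
\[
\sigma^pz-z=(\zeta'^p-1)z+\delta\,\frac{\zeta'^p-1}{\zeta'-1}
\ \in\ \pi^{p-1}\cO_{L_0}.
\]
As $p\ge3$, the element $\sigma^p$ acts trivially on $\cO_{L_0}/\pi^2$.
This is a contradiction.
\end{proof}

For $\ZZ/p^n\ZZ$ the extra parameter of Theorem~\ref{thm:main} can be made
to carry the last Artin--Schreier layer as well.

\begin{theo}\label{thm:cyclic}
Let $n\ge2$ and suppose that $R$ contains a primitive $p^n$-th root of
unity. Then
\[
\ed_k(\ZZ/p^n\ZZ)\ \le\ \ed_R(\ZZ/p^n\ZZ)\ \le\ \ed_k(\ZZ/p^{n-1}\ZZ)+1.
\]
\end{theo}

\begin{proof}
Only the second inequality needs a proof. Let $G=\ZZ/p^n\ZZ$ and
$d=\ed_k(\ZZ/p^{n-1}\ZZ)$, so that $d\ge 1$. For a field $E\supseteq K$ we
identify $H^1(E,G)$ with $E^*/E^{*p^n}$.

Suppose that $E$ is a closed subfield of $\hF$, with valuation ring
$\cO_E$ and residue field $\overline E$. We call a class
\textit{unramified} if it comes from $H^1(\cO_E,G)=H^1(\overline E,G)$.
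Such a class is represented by a unit. Put $\lambda=\zeta_p-1$ and
\[
V(E)=1+p^{n-1}\lambda^p\cO_E=(1+\lambda^p\cO_E)^{p^{n-1}}.
\]
The second equality is given by the logarithm, since the valuation of
$\lambda^p$ exceeds that of $\lambda$. The unramified $\ZZ/p\ZZ$-torsors
over $E$ are the Kummer torsors of the elements of $1+\lambda^p\cO_E$. So
the elements of $V(E)$ represent exactly the image of $H^1(\overline
E,\ZZ/p\ZZ)$ in $H^1(E,G)$.

Let $\xi\in H^1(\cO,G)$ be the class of $P_b$. Let $u\in F^*$ represent it
over $F$, and let $\bar\xi$ be its restriction to the residue field
$\overline F=k(B_k)$. The image of $\bar\xi$ in $H^1(\overline
F,\ZZ/p^{n-1}\ZZ)$ descends to a subfield $\ell\subseteq\overline F$ with
$1\le\trdeg_k\ell\le d$. By Artin--Schreier--Witt theory the descended
class lifts to some $\eta\in H^1(\ell,G)$. Then $\bar\xi-\eta$ comes from
$H^1(\overline F,\ZZ/p\ZZ)$.

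The extension $\ell/k$ is finitely generated and separable. Lift a
separating transcendence basis $\bar w$ to a tuple $w$ in $\cO$. The
closure of $K(w)$ in $\hF$ has residue field $k(\bar w)$. By Hensel's
lemma it has a unique finite unramified extension $H\subseteq\hF$ with
residue field $\ell$. Let $z_0\in\cO_H^*$ represent $\eta$. We may assume
that its residue $\bar z_0$ generates $\ell$ over $k(\bar w)$. Indeed, we
are free to multiply $\bar z_0$ by $\theta^{p^n}$ with $\theta\in\ell^*$.
For two distinct $k(\bar w)$-embeddings $\tau,\tau'$ of $\ell$ in an
algebraic closure, the expression $\tau(\bar z_0\theta^{p^n})-\tau'(\bar
z_0\theta^{p^n})$ is a non-zero polynomial in the coordinates of $\theta$,
by linear independence of $\tau$ and $\tau'$. Since $k(\bar w)$ is
infinite, some $\theta\neq 0$ makes all these expressions non-zero.

By construction $u\in z_0V(\hF)\hF^{*p^n}$. The set $z_0V(\hF)$ is open
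and $F^*$ is dense in $\hF^*$. So there is an element
\[
z\in uF^{*p^n}\cap z_0V(\hF).
\]
Put $F_0=K(z,w)$, and let $E$ be its closure in $\hF$. The residue field
of $E$ contains $\bar w$ and $\bar z=\bar z_0$, hence it contains $\ell$.
By Hensel's lemma $H\subseteq E$. Therefore $z/z_0\in E\cap V(\hF)=V(E)$,
and the class of $z$ is unramified over $E$. This means that the torsor
defined by $z$ over $F_0$ extends to a torsor over $\cO\cap F_0$. Its
pull-back to $\cO$ is $\xi$, because $H^1(\cO,G)\to H^1(F,G)$ is
injective. By \eqref{eq:orbits} there is $g\in\GL_N(\cO)$ with $bg\in
B(\cO\cap F_0)$. Now Lemma~\ref{lem:model} gives $\ed_R G\le\trdeg_K
F_0\le d+1$.
\end{proof}

\begin{coro}
Let $k$ be a field of characteristic $p$. For each $n$ let $R_n$ be a
discrete valuation ring of characteristic zero, with residue field $k$,
which contains a primitive $p^n$-th root of unity. The following are
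equivalent:
\begin{itemize}
\item[(i)] $\ed_k(\ZZ/p^n\ZZ)=n$ for all $n\ge1$;
\item[(ii)] $\ed_{R_n}(\ZZ/p^n\ZZ)=n$ for all $n\ge2$.
\end{itemize}
\end{coro}

\begin{proof}
By Ledet's bound and Theorem~\ref{thm:cyclic}, both numbers are at most
$n$. The first inequality of that theorem shows that (i) for $n$ implies
(ii) for $n$. The second one shows that (ii) for $n+1$ implies (i) for
$n$.
\end{proof}

For $n=3$ statement (ii) can be proved directly, because the generic fiber
forces the special fiber of a compression to be ruled.

\begin{theo}\label{thm:three}
We have $\ed_R(\ZZ/p^n\ZZ)\ge3$ for all $n\ge3$. If $R$ contains a
primitive $p^3$-th root of unity then $\ed_R(\ZZ/p^3\ZZ)=3$.
\end{theo}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:cyclic} and Ledet's bound.
For the lower bound we may assume that $R$ is complete and $k$ is
algebraically closed, since essential dimension does not increase under
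such a base change \cite[Corollary~3.15]{To}. Suppose that
$\ed_R(\ZZ/p^n\ZZ)\le2$ and take $L_0$ as in Lemma~\ref{lem:faithful}.
Then $\ZZ/p^n\ZZ$ acts faithfully on the residue field $\ell\subseteq
k(\GL_N)$ of $L_0$, and $\trdeg_k\ell\le\trdeg_K L_0\le2$.

If $\trdeg_k\ell\le1$ then $\ell$ is purely transcendental by L\"uroth's
theorem. This is impossible, because $\mathrm{PGL}_2(k)$ has no element of
order $p^2$. So both transcendence degrees are $2$. The field $L_0$ is
unirational and has characteristic zero. By Castelnuovo's theorem there is
a finite extension $K'/K$ such that $L_0\otimes_K K'=K'(y_1,y_2)$. Let
$R'$ be the valuation ring of $K'$. Then $\cO_{L_0}\otimes_R R'$ is a
discrete valuation ring of $K'(y_1,y_2)$, and its residue field is again
$\ell$.

We use the ruled residue theorem \cite{Oh}. It says that if a valuation is
extended to a simple transcendental extension, then the residue extension
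is either algebraic, or simple transcendental over a finite extension. The
residue field of $K'(y_1)$ has transcendence degree at most $1$ over $k$.
Hence $\ell=\ell_1(z)$, where $\ell_1$ has transcendence degree $1$ over
$k$. By L\"uroth's theorem $\ell_1$ is rational. So $\ell$ is a rational
function field in two variables over $k$, with an automorphism of order
$p^3$. But the plane Cremona group in characteristic $p$ has no element of
order $p^3$, by a theorem of Dolgachev \cite[Theorem~1]{Do}.
\end{proof}

\end{document}
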